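\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{remark}[proposition]{Remark}
\newenvironment{proofof}[1]{\smallskip\noindent\textbf{Proof of #1.}\ }%
  {\hfill$\square$\par\smallskip}

\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\tv}{\mathop{\mathrm{TV}}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\II}{\mathcal{I}}

\begin{document}

\title{Arbitrary Endemic Dynamics in an Age Structured\\
  SIR Model with Reciprocal Contacts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

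\begin{abstract}
  \noindent The age structured $SIR$ model was conjectured to have at
  most one endemic equilibrium. An example with several is known, and
  chaos has been seen in simulations. We prove that, for short
  infections, the endemic dynamics is essentially unrestricted. Take
  any vector field pointing into the unit ball of $\R^n$. Up to a time
  rescaling and an arbitrarily small $C^1$ error, it generates the flow
  on an invariant manifold that attracts every solution with infected
  individuals. The contact kernel is positive, symmetric, positive
  semidefinite and of rank $n+1$, and $\mathcal{R}_0$ is arbitrarily
  close to $1$. Thus rank two allows any number of stable endemic
  equilibria, and rank four allows strange attractors. For long
  infections the conjecture is true: if the recovery rate times the
  maximal age is less than $\ln 5$, then for every positive kernel with
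  $\mathcal{R}_0>1$ there is a unique endemic equilibrium, and it is
  globally stable.
\end{abstract}

\section{Introduction}
\label{sec:I}

This paper asks which long time behaviors are possible for an infection
that confers permanent immunity and spreads in a stationary, age
structured population.

We use the classical $SIR$ model in the form studied
in~\cite{Inaba}:
\begin{equation}
  \label{eq:SIR}
  \left\{
    \begin{array}{l}
      \partial_t S + \partial_a S = -\lambda\, S\\[2pt]
      \partial_t I + \partial_a I = \lambda\, S - \gamma\, I\\[2pt]
      S(t,0)=1,\quad I(t,0)=0
    \end{array}
  \right.
  \qquad
  \lambda(t,a)=\int_0^A \beta(a,a')\,\pi(a')\,I(t,a')\dd a' .
\end{equation}
Here $a\in[0,A]$ is age and $\pi(a)$ is the probability of surviving to
age $a$. The unknowns $S$ and $I$ are the susceptible and infected
fractions of each cohort, and the remaining fraction $1-S-I$ is immune.
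The recovery rate $\gamma$ is a positive constant. The kernel
$\beta(a,a')$ is the rate of transmission from age $a'$ to age $a$.
Contacts are \emph{reciprocal} when $\beta(a,a')=\beta(a',a)$. In
applications $\beta$ is often a step function on a grid of age classes,
that is, a contact matrix.

Greenhalgh~\cite{Greenhalgh} conjectured that above the epidemic
threshold the endemic equilibrium is unique and, for realistic
parameters, stable. For the $SIS$ model uniqueness and global stability
do hold~\cite{BIT}. For~\eqref{eq:SIR}, Inaba~\cite{Inaba} proved
existence in general, and uniqueness and local stability under further
conditions on $\beta$. Global stability was obtained in~\cite{KWI} for
constant mortality and kernels independent of $a'$. On the other hand,
the equilibrium can be unstable~\cite{Thieme,Andreasen} and periodic
solutions can bifurcate from it~\cite{Kuniya}. The work closest to ours
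is that of Franceschetti, Pugliese and Breda~\cite{FPB}. They proved
uniqueness for $2\times2$ contact matrices and found a $3\times 3$
matrix with several endemic equilibria. They also observed periodic,
quasi periodic and chaotic attractors numerically.

To our knowledge, the following questions have remained open.
\begin{enumerate}[label=\textbf{(Q\arabic*)}, align=left]
\item Is the number of endemic equilibria bounded? Does reciprocity,
  possibly with positive definiteness, force uniqueness?
\item Can~\eqref{eq:SIR} be proved to be chaotic? More generally, which
  dynamics can it have?
\item Is there a condition on $\gamma$ and $A$ alone that gives
  uniqueness and global stability for every positive kernel?
\end{enumerate}
Theorem~\ref{thm:main} answers \textbf{(Q1)} and \textbf{(Q2)}, and
Theorem~\ref{thm:long} answers \textbf{(Q3)}.

The construction comes from an idea of Colombo and Garavello~\cite{CG}.
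They describe vaccination through jumps
\begin{equation}
  \label{eq:jump}
  S(t,\bar a_m+)=\bigl(1-q_m(t)\bigr)\,S(t,\bar a_m-)
\end{equation}
at finitely many prescribed ages. The population is then a cascade, in
which each stretch of ages sees the earlier ones only through a trace
of $S$. We let the infection itself play the role of the vaccinator.
Contacts are essentially confined to finitely many age intervals, shared
among $n+1$ groups that hardly infect each other. On some intervals,
group $j$ transmits little but removes susceptibles, and the effect
is~\eqref{eq:jump} with a coverage determined by the force of infection
$x_j$ of that group. On other, very short, intervals the group removes
almost nobody, but transmits in proportion to the local value of $S$.
The jumps multiply along the cascade. Hence the reproduction number of
group $j$ is, up to a small error, a sum
\begin{equation}
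  \label{eq:sum}
  \sum_m \omega_{jm}\,e^{-x\cdot p^m},\qquad p^1<p^2<\cdots,
\end{equation}
with weights $\omega_{jm}$ at our disposal. A Vandermonde argument then
lets us prescribe the differences between the groups up to any order.

Two more ideas are borrowed. The passage from nearly identical
competitors to an arbitrary flow on a simplex is due to
Smale~\cite{Smale}; see~\cite{Polacik} for the realization of vector
fields in parabolic equations. The reduction of a slowly varying delay
equation to an ordinary one goes back to Ryabov and
Driver~\cite{Driver,Chicone}.

\medskip

Section~\ref{sec:E} states the results on~\eqref{eq:SIR}.
Section~\ref{sec:A} presents the three analytic tools behind
Theorem~\ref{thm:main}. The proofs are in Section~\ref{sec:P}.

\section{The Endemic Dynamics}
\label{sec:E}

The following assumptions are in force throughout.
\begin{enumerate}[label=\textbf{(\boldmath$\pi$)}, align=left]
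\item \label{h:pi} $A\in\left]0,+\infty\right[$, and $\pi$ is
  continuous and non increasing on $[0,A]$ and positive on
  $\left[0,A\right[$.
\end{enumerate}
\begin{enumerate}[label=\textbf{(\boldmath$\beta$)}, align=left]
\item \label{h:beta} $\beta$ is measurable and
  $\beta_-\le\beta\le\beta_+$ for some positive constants $\beta_\pm$.
\end{enumerate}
The phase space is
$\Omega=\{(S,I)\in L^1([0,A];\R^2): S\ge0,\ I\ge0,\ S+I\le1\}$.
Integration along characteristics and a contraction argument give a
unique global solution in $\Omega$, which depends continuously on the
initial datum; see~\cite{Inaba,CG}. A solution is \emph{endemic} if
$I(0,\cdot)\ne0$. In this case $\lambda(t,\cdot)$ has a positive lower
bound for each $t$, since newborns are infected as long as $\lambda>0$.
The basic reproduction number $\mathcal{R}_0$ is the spectral radius of
\[
  (\mathcal{K}v)(a)=\int_0^A\beta(a,a')\,\pi(a')
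  \int_0^{a'}e^{-\gamma(a'-b)}\,v(b)\dd b\dd a' .
\]

The dynamics to be realized is given by a vector field on the closed
unit ball $B$ of $\R^n$, $n\ge1$.
\begin{enumerate}[label=\textbf{(f)}, align=left]
\item \label{h:f} $f\in C^1(B;\R^n)$ and $\xi\cdot f(\xi)<0$ for
  $\xi\in\partial B$.
\end{enumerate}

\begin{theorem}
  \label{thm:main}
  Let~\ref{h:pi} and~\ref{h:f} hold and let $\delta>0$. For every
  sufficiently large $\gamma$ there are
  \begin{itemize}
  \item a symmetric, positive semidefinite kernel $\beta$ of rank $n+1$
    that satisfies~\ref{h:beta} and has $1<\mathcal{R}_0<1+\delta$,
  \item a vector field $\tilde f$ that satisfies~\ref{h:f} and
    $\|\tilde f-f\|_{C^1(B)}<\delta$,
  \item a $C^1$ embedding $\Phi\colon B\to\Omega$ and a constant $T>0$,
  \end{itemize}
  with the following properties.
  \begin{enumerate}[label=\textup{(\roman*)}]
  \item If $\dot\xi=\tilde f(\xi)$, then $t\mapsto\Phi(\xi(t/T))$ is an
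    endemic solution to~\eqref{eq:SIR}.
  \item For every endemic solution to~\eqref{eq:SIR} there is a solution
    as in \textup{(i)}, defined for large $t$, such that the $L^1$
    distance between the two decays exponentially.
  \item If the initial datum is close enough to $\Phi(\xi_o)$, with
    $\xi_o$ in the interior of $B$, then the solution in \textup{(ii)}
    is defined for all $t\ge0$, and the distance is as small as we wish,
    uniformly in $t\ge0$.
  \end{enumerate}
  The kernel can be chosen to be a contact matrix, or to be of class
  $C^\infty$.
\end{theorem}

\noindent The proof is in \S~\ref{sec:PE}. By (ii), $\tilde f$ describes
the whole endemic dynamics. By (iii), each attractor of $\tilde f$ is an
attractor of~\eqref{eq:SIR}.

\begin{corollary}
  \label{cor:main}
  Let~\ref{h:pi} hold and let $k\ge1$. For all large $\gamma$, each of
  the following occurs for a positive, symmetric, positive semidefinite
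  kernel with $\mathcal{R}_0$ as close to $1$ as we wish.
  \begin{enumerate}[label=\textup{(\alph*)}]
  \item The rank is $2$. There are exactly $2k-1$ endemic equilibria,
    $k$ of them are asymptotically stable, and every endemic solution
    converges to one of the $2k-1$.
  \item The rank is $3$, and there are at least $k$ orbitally
    asymptotically stable periodic orbits.
  \item The rank is $4$, and there is an attractor on which the flow is
    orbit equivalent to the suspension of the Plykin attractor. In
    particular, the topological entropy is positive.
  \end{enumerate}
\end{corollary}

\begin{remark}
  The rank in \textup{(a)} is optimal. If
  $\beta(a,a')=c(a)\,\tilde c(a')$, then an endemic equilibrium has
  $\lambda=x\,c$, where $x>0$ solves
  \[
    1=\int_0^A\int_0^a\pi(a)\,\tilde c(a)\,e^{-\gamma(a-b)}\,c(b)\,
    e^{-x\int_0^b c}\dd b\dd a ,
  \]
  and the right hand side is strictly decreasing in $x$.
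\end{remark}

The requirement that $\gamma$ be large cannot be dropped.

\begin{theorem}
  \label{thm:long}
  Let~\ref{h:pi} and~\ref{h:beta} hold, with $\gamma A<\ln5$ and
  $\mathcal{R}_0>1$. Then~\eqref{eq:SIR} has exactly one endemic
  equilibrium. It is stable, and every endemic solution converges to it
  exponentially.
\end{theorem}

\noindent The proof is also in \S~\ref{sec:PE}. We do not claim that
$\ln 5$ is optimal. The lower bound on $\gamma$ in
Theorem~\ref{thm:main} depends on $\pi$, $f$ and $\delta$, and we do not
classify the intermediate values of $\gamma A$.

\section{Analytic Results}
\label{sec:A}

From now on
\[
  \eps=1/\gamma,\qquad \kappa=\eps^2 .
\]
The constants $C$, $c$ and those implied by $O(\cdot)$ are positive and
independent of $\gamma$. The indices $j,l$ run over $0,\ldots,n$. For
$y\in\R^{n+1}$ we write $\Sigma y=\sum_j y_j$ and $|y|=\sum_j|y_j|$.

The first result builds the kernel, in the form
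\begin{equation}
  \label{eq:beta}
  \beta(a,a')=\gamma\,(1+\kappa)\sum_j c_j(a)\,c_j(a') .
\end{equation}
Set $u_j=\pi c_j$, extended by $0$ for $a>A$, and let $\mathrm{d}u_j$ be
its derivative, a measure on $\left]0,A\right]$. Given $\eta>0$, define
\begin{equation}
  \label{eq:F}
  \Gamma_j(b)=\frac1\eta\int_0^b c_j,\qquad
  F_{jl}(z)=\int_0^A\!\int_0^{A}\gamma e^{-\gamma\tau}\,
  u_j(b+\tau)\,c_l(b)\,e^{-z\cdot\Gamma(b)}\dd\tau\dd b .
\end{equation}
The matrix $(1+\kappa)F(z)$ is the next generation matrix in presence of
the stationary force of infection $\eta^{-1}\sum_l z_l\,c_l$.

\begin{proposition}
  \label{prop:kernel}
  Let $g_0,\ldots,g_n$ be homogeneous polynomials of degree $D\ge2$ on
  $\R^{n+1}$. There are $\theta\in\left]0,1\right]$, $\eta>0$ and a
  polynomial $P(z)=1-\Sigma z+O(|z|^2)$ with the following property. Set
  $\sigma=\theta\,\kappa^{D-1}$. For all large $\gamma$ there are
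  linearly independent functions $c_0,\ldots,c_n$, which can be chosen
  to be step functions or to be smooth, such that:
  \begin{enumerate}[label=\textup{\textbf{(c.\arabic*)}}, align=left]
  \item \label{c1} $e^{-\gamma}\le c_j\le C$ and $\tv(c_j)\le C$.
    Moreover, $c_j\ge c$ on an interval contained in $[0,A/2]$ and
    independent of $\gamma$.
  \item \label{c2} The Taylor polynomial of degree $D$ of $F_{jj}$ at
    $0$ is exactly $P+\theta g_j$.
  \item \label{c3} For $l\ne j$,
    $F_{jl}(\kappa y)=\kappa\sigma\,(1+O(\eps))$ in $C^1$ on bounded
    sets of $y$, and
    \[
      \int_0^A u_j\,c_l\dd b+
      \int\!\int_0^a e^{-\gamma\tau}c_l(a-\tau)\dd\tau\,
      |\mathrm{d}u_j|(a)=O(\kappa\sigma).
    \]
  \end{enumerate}
\end{proposition}

With such a kernel, \eqref{eq:SIR} becomes a renewal equation that fits
into the next statement. As usual, $y_t$ is the history
$s\mapsto y(t+s)$, $s\in[-A,0]$, and a point of $\R^{n+1}$ is identified
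with a constant history.

\begin{theorem}
  \label{thm:red}
  Consider the system
  \begin{equation}
    \label{eq:RE}
    y_j(t)=\int_0^A\gamma e^{-\gamma\tau}k_j(\tau)\,y_j(t-\tau)\dd\tau
    +\kappa\,N_j(y_t),
  \end{equation}
  where
  \begin{enumerate}[label=\textup{\textbf{(RE.\arabic*)}}, align=left]
  \item \label{re1} $k_j$ is Lipschitz continuous with constant $L$,
    $k_j(A)=0$, and
    $\int_0^A\gamma e^{-\gamma\tau}k_j(\tau)\dd\tau=1$.
  \item \label{re2} $N$ is bounded on $C^0([-A,0];\R^{n+1})$. There is a
    map $\NN$ on the same space, bounded by $L$ together with its first
    three derivatives, such that for every continuous $y$
    \[
      \eps\,\frac{\mathrm d}{\mathrm dt}N(y_t)+N(y_t)=\NN(y_t).
    \]
  \end{enumerate}
  If $\eps$ is small, depending only on $L$, $A$ and $n$, then there is
  a $C^2$ vector field $V$ on $\R^{n+1}$, with $\|V\|_{C^2}\le C\eps$
  and flow $\varphi$, such that:
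  \begin{enumerate}[label=\textup{\textbf{(V.\arabic*)}}, align=left]
  \item \label{v1} Every orbit of $V$ solves~\eqref{eq:RE} for all
    $t\in\R$.
  \item \label{v2} $V(y)=\eps\,(\mathrm{Id}+E(y))\,N(y)$ for a matrix
    $E$ with $\|E\|_{C^1}\le C\eps$.
  \item \label{v3} If a continuous $y$ solves~\eqref{eq:RE} for
    $t\ge t_o-A$, then there is a $z\in\R^{n+1}$ with
    \[
      |y(t)-\varphi_{t-t_o}(z)|\le
      2\,e^{-(t-t_o)}\max_{[t_o-A,\,t_o]}|y'-V(y)|
      \qquad\text{for all } t\ge t_o .
    \]
  \end{enumerate}
\end{theorem}

The last tool describes the field $V$. Let
$\Delta=\{\xi\in\R^{n+1}:\xi\ge0,\ \Sigma\xi=1\}$ and let $H$ be its
affine hull. To the polynomials $g_j$ we associate
\begin{equation}
  \label{eq:G}
  G^o_j(y)=y_j\,g_j(y)+\sum_{l\ne j}y_l,\qquad
  f^g_j(\xi)=\xi_j\Bigl(g_j(\xi)-\sum_l\xi_l\,g_l(\xi)\Bigr)
  +1-(n+1)\,\xi_j .
\end{equation}
On $H$ we have $f^g=G^o-(\Sigma G^o)\,\xi$, so $f^g$ is tangent to $H$.

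\begin{proposition}
  \label{prop:slow}
  Fix $R\ge2$. Let $V$ be a bounded $C^1$ vector field that, for
  $|y|\le2R$, has the form
  \begin{equation}
    \label{eq:V}
    V(y)=\eps\,(\mathrm{Id}+E(y))\,\bigl(\rho(y)\,y+\sigma\,G(y)\bigr).
  \end{equation}
  Assume that $0<\sigma\le\kappa$, that $\rho=1-\Sigma y+O(\kappa)$ in
  $C^2$, that $E=O(\eps)$ and $G=G^o+O(\eps)$ in $C^1$, and that
  $G(0)=0$. Then, for small $\eps$, on a fixed neighborhood of $\Delta$
  in $H$ there are a $C^1$ embedding $Y$ and a vector field $\tilde f$
  with
  \[
    Y(\xi)=(1+O(\eps))\,\xi,\qquad
    \tilde f=f^g+O(\eps)\ \text{ in } C^1,\qquad
    V(Y(\xi))=\eps\sigma\,DY(\xi)\,\tilde f(\xi).
  \]
  Every orbit of $V$ that approaches the set $\{y\ge0:|y|\le R\}$ and
  does not tend to $0$ converges exponentially to an orbit in the image
  of $Y$. If it starts near a point of $Y(\Delta)$, then the two orbits
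  are close for all $t\ge0$.
\end{proposition}

\noindent These three results are proved in \S~\ref{sec:PA}.

\section{Proofs}
\label{sec:P}

We use the following form of the persistence theorem for normally
hyperbolic manifolds~\cite[Theorem~4.1]{HPS}. A compact, normally
attracting invariant manifold without boundary of a $C^1$ flow persists,
as a $C^1$ close invariant manifold, under $C^1$ small perturbations of
the vector field. A fixed neighborhood of it is continuously foliated by
stable fibers, so that each orbit there converges exponentially to an
orbit on the manifold.

\subsection{A Preliminary Estimate on a Single Cohort}
\label{sec:PC}

Let a cohort meet the force of infection $\lambda(b)\ge0$ at age $b$, and
set $\Lambda(b)=\int_0^b\lambda$. Its infected fraction at age $a$ is
\begin{equation}
  \label{eq:coh}
  \II[\lambda]=\int_0^a\lambda(b)\,e^{-\Lambda(b)-\gamma(a-b)}\dd b
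  =1-e^{-\Lambda(a)}
  -\int_0^a\gamma e^{-\gamma(a-b)}\bigl(1-e^{-\Lambda(b)}\bigr)\dd b .
\end{equation}

\begin{lemma}
  \label{lem:coh}
  Let $\gamma A<\ln5$ and $c_o=1-\frac54(1-e^{-\gamma A})>0$. If
  $|v|\le1$ on $[0,a]$, then
  \[
    \Bigl|\frac{\mathrm d}{\mathrm ds}\,
    \II[\lambda e^{sv}]\Big|_{s=0}\Bigr|
    \le\II[\lambda]-c_o\bigl(1-(1+\Lambda(a))\,e^{-\Lambda(a)}\bigr).
  \]
\end{lemma}

\begin{proof}
  Call $\II'$ the derivative and set
  $Q(b)=1-\bigl(1+\int_0^b\lambda v\bigr)e^{-\Lambda(b)}$. Then
  $Q\ge1-(1+\Lambda)e^{-\Lambda}\ge0$ and, by~\eqref{eq:coh},
  \begin{equation}
    \label{eq:Q}
    \II-\II'=Q(a)-\int_0^a\gamma e^{-\gamma(a-b)}\,Q(b)\dd b .
  \end{equation}
  We claim that $Q(a)\ge\frac45\,Q(b)$ for $b\le a$. Put
  $z=1+\int_0^b\lambda v$ and $s=\Lambda(a)-\Lambda(b)$. Then
  $|z-1|\le\Lambda(b)$ and
  \[
    e^{\Lambda(b)}\bigl(Q(a)-\tfrac45Q(b)\bigr)
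    \ge\tfrac15\,e^{\Lambda(b)}+\tfrac45\,z-(z+s)\,e^{-s}.
  \]
  If $z\ge1$, then $(z+s)e^{-s}\le z\le e^{\Lambda(b)}$, and the right
  hand side is non negative. If $z=1-r$ with $0<r\le\Lambda(b)$, then
  $(z+s)e^{-s}\le e^{-r}$, and the right hand side is at least
  $\frac15e^r+\frac45(1-r)-e^{-r}$. This function vanishes at $r=0$, and
  its derivative is
  $\frac15(e^r+5e^{-r}-4)\ge\frac15(2\sqrt5-4)>0$. The claim is proved.

  By~\eqref{eq:Q}, $\II-\II'\ge c_o\,Q(a)$. Replacing $v$ by $-v$ gives
  the bound on $-\II'$.
\end{proof}

\subsection{Proofs Related to Section~\ref{sec:A}}
\label{sec:PA}

\begin{proofof}{Proposition~\ref{prop:kernel}}
  Let $M$ be the number of multi-indices $\alpha\in\mathbb{N}^{n+1}$
  with $|\alpha|\le D$.

  \paragraph{The ideal cascade.}
  For $m=1,\ldots,M$ set $p^m_j=m^{(D+1)^j}/Z_j$, with $Z_j$ chosen so
  that $\frac1M\sum_m p^m_j=1$. Set also $p^0=0$. Each $p^m_j$ is
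  strictly increasing in $m$. The integers $\sum_j\alpha_j(D+1)^j$ are
  distinct for distinct $\alpha$. Up to nonzero factors, the matrix
  $((p^m)^\alpha)$ is therefore a generalized Vandermonde matrix with
  distinct positive nodes, and it is invertible.

  Consequently, the linear map $\mathcal{L}$ that sends
  $\omega=(\omega_{jm})$ to the Taylor polynomials of degree $D$ of the
  $n+1$ functions $\sum_m\omega_{jm}e^{-z\cdot p^m}$ is an isomorphism.
  Let $P$ be the Taylor polynomial of $\frac1M\sum_m e^{-z\cdot p^m}$.
  Fix $\theta$ so small that
  $\omega^*=\mathcal{L}^{-1}\bigl((P+\theta g_j)_j\bigr)$ has positive
  entries. Fix a closed ball $W$ centered at $\omega^*$ in which all
  entries are positive.

  \paragraph{The ages.}
  Choose $2M(n+1)+1$ disjoint closed intervals in
  $\left]0,A/2\right[$, and label them from left to right as follows.
  First come the $n+1$ intervals $J_{j1}$, then the $n+1$ intervals
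  $J'_{j1}$, then the $J_{j2}$, then the $J'_{j2}$, and so on up to the
  $J'_{jM}$. The last interval is $J_*$. For small $\eta$, shrink each
  $J'_{jm}$ to a subinterval of length $\eta^4$. For $\omega\in W$ set
  \[
    c_j^o=\sum_{m=1}^M
    \frac{\eta\,(p_j^m-p_j^{m-1})}{|J_{jm}|}\,\mathbf{1}_{J_{jm}}
    +\sum_{m=1}^M
    \Bigl(\frac{\omega_{jm}}{\int_{J'_{jm}}\pi}\Bigr)^{1/2}
    \mathbf{1}_{J'_{jm}} .
  \]
  On $J'_{jm}$ we have $c^o_j=O(\eta^{-2})$, so this interval adds only
  $O(\eta)$ to $\Gamma^o_j=\eta^{-1}\int_0^\cdot c^o_j$. Hence
  $\Gamma^o$ is bounded uniformly in $\eta$, and
  $\Gamma^o=p^m+O(\eta)$ on each $J'_{jm}$. The measure
  $\pi\,(c^o_j)^2\dd b$ has mass $\omega_{jm}$ on $J'_{jm}$ and total
  mass $O(\eta^2)$ elsewhere. Therefore, as $\eta\to0$,
  \begin{equation}
    \label{eq:lim1}
    \int_0^A\pi\,(c_j^o)^2\,e^{-z\cdot\Gamma^o}\dd b
    \;\longrightarrow\;\sum_m\omega_{jm}\,e^{-z\cdot p^m}
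  \end{equation}
  together with all derivatives at $z=0$, uniformly in $\omega\in W$.
  This is~\eqref{eq:sum}.

  Now define
  \[
    c_j=c_j^o+\nu\,\mathbf{1}_{J_*}+e^{-\gamma},
    \qquad\text{where }\nu>0,\quad \nu^2\int_{J_*}\pi=\kappa\sigma .
  \]
  For the smooth version, convolve the first two terms with a non
  negative mollifier of width $\eps$. In both cases, for fixed $\eta$,
  the $c_j$ are bounded in $L^\infty$ and in $BV$, and $c_j\to c_j^o$ in
  $L^1$ as $\gamma\to\infty$. Moreover,
  \[
    \int_0^A\Bigl|\int_0^\infty\gamma e^{-\gamma\tau}
    u_j(b+\tau)\dd\tau-u_j(b)\Bigr|\dd b\le\eps\,\tv(u_j).
  \]
  Hence $F_{jj}$ tends to the left hand side of~\eqref{eq:lim1},
  together with all derivatives at $0$, uniformly in $\omega\in W$.

  \paragraph{The weights.}
  Let $\mathcal{L}_{\eta,\gamma}(\omega)$ be the collection of the
  Taylor polynomials of degree $D$ of the $F_{jj}$. This map is
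  continuous on $W$. It is uniformly close to $\mathcal{L}$ if we first
  fix a small $\eta$ and then take $\gamma$ large. Thus
  \[
    \omega\mapsto\omega^*+\omega
    -\mathcal{L}^{-1}\mathcal{L}_{\eta,\gamma}(\omega)
  \]
  maps $W$ into itself. By Brouwer's Theorem it has a fixed point, and
  this choice of $\omega$ gives~\ref{c2}.

  \paragraph{The remaining properties.}
  Property~\ref{c1} is clear, using the middle half of $J_{j1}$. On that
  interval $c_l=e^{-\gamma}$ for all $l\ne j$, which gives linear
  independence.

  Let $l\ne j$. In the integrals of~\ref{c3}, a term containing the
  constant $e^{-\gamma}$ is exponentially small. So is a term that pairs
  two different intervals: they are a fixed distance apart, and so
  $e^{-\gamma\tau}\le e^{-c\gamma}$. Both kinds of terms are
  $O(\eps\kappa\sigma)$, since $\eps\kappa\sigma$ is a constant times a
  power of $\eps$. Only the pairing of $J_*$ with itself remains. It
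  contributes $\nu^2\int_{J_*}\pi\,(1+O(\eps))$ to $F_{jl}(\kappa y)$,
  and $O(\nu^2)$ to the other two integrals.
\end{proofof}

\begin{proofof}{Theorem~\ref{thm:red}}
  Let $r_j(t)$ be the left hand side of~\eqref{eq:RE} minus its right
  hand side. By~\ref{re1},
  $\int_0^A\gamma e^{-\gamma\tau}k_j'(\tau)\dd\tau=\gamma\,(1-k_j(0))$.
  By~\ref{re2} and $\gamma\kappa=\eps$, it follows that
  \begin{equation}
    \label{eq:res}
    r_j'+\gamma\,r_j=y_j'(t)
    -\int_0^A\gamma e^{-\gamma\tau}k_j'(\tau)
    \bigl(y_j(t-\tau)-y_j(t)\bigr)\dd\tau-\eps\,\NN_j(y_t).
  \end{equation}
  The right hand side of~\eqref{eq:RE} is $C^1$ in $t$, so every
  continuous solution is $C^1$. If $y$ is $C^1$ on $[t-A,t]$,
  then~\eqref{eq:res} vanishes exactly when
  \begin{equation}
    \label{eq:DE}
    y'(t)=\int_0^A h(\tau)\,y'(t-\tau)\dd\tau+\eps\,\NN(y_t).
  \end{equation}
  Here $h$ is the diagonal matrix with entries
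  $h_j(\tau)=-\int_\tau^A\gamma e^{-\gamma s}k_j'(s)\dd s$, and
  $\int_0^A|h_j|\le L\eps$.

  \paragraph{Construction of $V$.}
  Let $\mathcal{V}$ be the set of vector fields with
  $\|V\|_{C^{2,1}}\le R_1\eps$. It is complete in the $C^0$ distance.
  For $V\in\mathcal{V}$, let $\varphi$ be its flow and let $\hat y$ be
  the history $s\mapsto\varphi_s(y)$. Define
  \[
    (\mathcal{T}V)(y)=\int_0^A h(\tau)\,V(\varphi_{-\tau}(y))\dd\tau
    +\eps\,\NN(\hat y).
  \]
  For $s\in[-A,0]$, the difference $\varphi_s-\mathrm{Id}$ is
  $O(R_1\eps)$ in $C^{2,1}$. Hence, as long as $R_1\eps\le1$, we have
  $\|\mathcal{T}V\|_{C^{2,1}}\le C(R_1\eps^2+\eps)$ with $C$ independent
  of $R_1$. So $\mathcal{T}$ maps $\mathcal{V}$ into itself if $R_1=2C$
  and $\eps$ is small. On $[-A,0]$, the flows of two fields in
  $\mathcal{V}$ differ by at most $2A$ times the $C^0$ distance of the
  fields. Thus $\mathcal{T}$ is a contraction with constant $O(\eps)$.
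  Let $V$ be its fixed point.

  \paragraph{\ref{v1} holds.}
  Each orbit of $V$ solves~\eqref{eq:DE}, so $r'+\gamma r=0$ on $\R$.
  Since $y'$ and $N$ are bounded, so is $r$. Hence $r=0$.

  \paragraph{\ref{v2} holds.}
  We have $V(\varphi_s(y))=D\varphi_s(y)\,V(y)$, and therefore
  $\hat y(s)-y=\bigl(\int_0^s D\varphi_\tau(y)\dd\tau\bigr)V(y)$. Also,
  $\NN=N$ on constant histories, by~\ref{re2}. Write $\NN(\hat y)-\NN(y)$
  as the integral of $D\NN$ along the segment from $y$ to $\hat y$. Then
  $V=\mathcal{T}V$ takes the form $V=\eps N+E_oV$, with
  $\|E_o\|_{C^1}\le C\eps$. Set
  $E=(\mathrm{Id}-E_o)^{-1}-\mathrm{Id}$.

  \paragraph{\ref{v3} holds.}
  Let $w=y'-V(y)$. For $t\ge t_o$ and $\tau\in[0,A]$, Gronwall's Lemma
  gives $|y(t-\tau)-\varphi_{-\tau}(y(t))|\le C\max_{[t-A,t]}|w|$.
  Subtracting $V=\mathcal{T}V$, evaluated at $y(t)$, from~\eqref{eq:DE},
  we find
  \[
    |w(t)|\le C\eps\max_{[t-A,t]}|w| .
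  \]
  If $C\eps\,e^A<1$, this implies
  $|w(t)|\le e^{-(t-t_o)}\max_{[t_o-A,t_o]}|w|$. The derivative of
  $\varphi_{t_o-t}(y(t))$ is at most $e^{C\eps(t-t_o)}|w(t)|$ in norm,
  so this curve has a limit $z$. Finally,
  \[
    |y(t)-\varphi_{t-t_o}(z)|\le\int_t^\infty e^{C\eps(s-t)}\,
    |w(s)|\dd s ,
  \]
  which yields the estimate.
\end{proofof}

\begin{proofof}{Proposition~\ref{prop:slow}}
  Let $\Delta'$ be a fixed compact neighborhood of $\Delta$ in $H$. Near
  $\Delta'$, the functions $\rho$ and $\xi=y/\Sigma y$ are coordinates.
  A dot denotes the derivative with respect to $\eps t$. Since
  $D\xi(y)\,y=0$, formula~\eqref{eq:V} gives
  \begin{equation}
    \label{eq:rho}
    \dot\rho=\rho\,\bigl(-\Sigma y+O(\eps)\bigr)
    -\sigma\bigl(\Sigma G^o+O(\eps)\bigr),\qquad
    \dot\xi=\rho\;O(\eps)
    +\sigma\Bigl(\frac{G^o-(\Sigma G^o)\,\xi}{\Sigma y}+O(\eps)\Bigr),
  \end{equation}
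  with all errors measured in $C^1$. Put $\rho=\sigma\zeta$ with
  $|\zeta|\le Z$, where $Z$ is a large constant. Then
  $y=(1+O(\kappa))\,\xi$, and
  \begin{equation}
    \label{eq:zeta}
    \dot\zeta=-\zeta-\Sigma G^o(\xi)+O(\eps),\qquad
    \dot\xi=\sigma\,\bigl(f^g(\xi)+O(\eps)\bigr),
  \end{equation}
  with errors measured in $C^1$ as functions of $(\zeta,\xi)$.

  Multiply $\Sigma G^o$, the errors and the right hand side of the
  second equation by a cutoff function of $\xi$ that equals $1$ near
  $\Delta$ and is supported inside $\Delta'$. We may then let $\xi$ vary
  in a torus. The resulting system is a $C^1$ small perturbation of one
  of the form $\dot\zeta=-\zeta-b(\xi)$, $\dot\xi=0$, for which the graph
  $\zeta=-b(\xi)$ is normally attracting. By the persistence theorem
  there is an invariant graph $\zeta=\psi(\xi)$, with $\psi$ bounded in
  $C^1$ uniformly in $\eps$. It attracts, with asymptotic phase, all
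  orbits with $|\zeta|\le Z$, because $|\zeta+b(\xi)|$ decreases until
  it is $O(\eps)$. Near $\Delta$ this graph defines $Y$, and the second
  equation in~\eqref{eq:zeta} defines $\tilde f$. The last assertion of
  the proposition follows from the continuity of the stable foliation,
  since $\tilde f$ points strictly into $\Delta$ on $\partial\Delta$.

  It remains to consider an orbit $y(t)$ that approaches
  $\{y\ge0:|y|\le R\}$ and does not tend to $0$. Since $G(0)=0$,
  formula~\eqref{eq:V} gives
  \[
    \Sigma\dot y=\Sigma y\,\bigl(1-\Sigma y+O(\eps)\bigr)+o(1)
    \qquad\text{as } t\to+\infty .
  \]
  As $\limsup\Sigma y>0$, we eventually have $|\Sigma y-1|\le C\eps$,
  and $\xi$ approaches $\Delta$. By~\eqref{eq:rho},
  $\limsup|\rho|\le C\sigma$ with $C$ independent of $Z$. Fix $Z>C$.
  Then, for large $t$, the orbit solves~\eqref{eq:zeta} in the region
  where the cutoff equals $1$, and the conclusion follows.
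\end{proofof}

\subsection{Proofs Related to Section~\ref{sec:E}}
\label{sec:PE}

\begin{proofof}{Theorem~\ref{thm:main}}
  We first choose the polynomials and the kernel. We then reduce the
  model to~\eqref{eq:RE} and apply the results of Section~\ref{sec:A}.

  \paragraph{Choice of the polynomials.}
  By an affine change of variables, identify $B$ with a small Euclidean
  ball in $H$ centered at the barycenter $\bar\xi$ of $\Delta$. The
  field $f^0$ with components $1-(n+1)\xi_j$ equals
  $-(n+1)(\xi-\bar\xi)$. By~\ref{h:f}, we can extend $f$ to a $C^1$
  field on $H$ that equals $f^0$ outside a compact subset of the
  interior of $\Delta$ and satisfies
  \begin{equation}
    \label{eq:in}
    (\xi-\bar\xi)\cdot f(\xi)<0
    \qquad\text{outside the interior of } B .
  \end{equation}
  The functions $\hat g_j=(f_j-f^0_j)/\xi_j$ belong to $C^1(\Delta)$ and
  satisfy $\sum_j\xi_j\hat g_j=0$. Thus~\eqref{eq:G}, with $\hat g$ in
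  place of $g$, returns $f$. Approximate the $\hat g_j$ in $C^1(\Delta)$
  by polynomials $g_j$. Using $\Sigma\xi=1$, make these homogeneous of a
  common degree $D\ge2$. Then $f^g$ is as close to $f$ in $C^1(\Delta)$
  as we wish. In particular, $f^g$ satisfies~\eqref{eq:in} on a compact
  neighborhood of $\Delta$.

  \paragraph{The kernel.}
  Take the $c_j$ from Proposition~\ref{prop:kernel} and define $\beta$
  by~\eqref{eq:beta}. It is symmetric and positive semidefinite, has
  rank $n+1$ and satisfies~\ref{h:beta}. The range of $\mathcal{K}$ is
  contained in the span of the $c_j$, where $\mathcal{K}$ has the matrix
  $(1+\kappa)F(0)$. By~\ref{c2} and~\ref{c3}, this positive matrix has
  row sums between $1+\kappa$ and $1+2\kappa$. Hence
  $1+\kappa\le\mathcal{R}_0\le1+2\kappa$.

  \paragraph{The renewal equation.}
  We have $\lambda=\sum_j c_j\,x_j$, where
  $x_j(t)=\gamma(1+\kappa)\int_0^A u_j\,I(t,a)\dd a$. For $t\ge A$,
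  integration along characteristics gives
  \begin{equation}
    \label{eq:char}
    S(t,a)=e^{-\int_0^a\lambda(t-a+b,\,b)\dd b},\qquad
    I(t,a)=\int_0^a e^{-\gamma\tau}\,(\lambda S)(t-\tau,a-\tau)\dd\tau ,
  \end{equation}
  and therefore
  \begin{equation}
    \label{eq:x}
    x_j(t)=(1+\kappa)\sum_l\int_0^A\!\int_0^{A-b}\gamma e^{-\gamma\tau}
    u_j(b+\tau)\,c_l(b)\,x_l(t-\tau)\,S(t-\tau,b)\dd\tau\dd b .
  \end{equation}
  Conversely, a non negative solution to~\eqref{eq:x} yields a solution
  to~\eqref{eq:SIR} through~\eqref{eq:char}. Set $y=\eta\,x/\kappa$ and
  \[
    k_j(\tau)=\int_0^A u_j(b+\tau)\,c_j(b)\dd b .
  \]
  Then~\ref{re1} holds, by~\ref{c1} and because $F_{jj}(0)=1$. In
  particular, $k_j(0)=1+O(\eps)$.

  \paragraph{An ultimate bound.}
  We claim that there is an $R\ge2$, independent of $\gamma$, such that
  every solution satisfies $\limsup_{t\to\infty}|y(t)|\le R$.

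  Let $X=\limsup_{t\to\infty}\max_j x_j(t)$, which is finite since
  $I\le1$, and assume $X>0$. For large $t$ we have $x_l\le2X$ for all
  $l$, so $I\le C\eps X$ by~\eqref{eq:char}. By the equation for $I$
  and~\ref{c3},
  \begin{align*}
    x_j'&=-\gamma x_j+\gamma(1+\kappa)
    \Bigl(\int_0^A u_j\,\lambda S\dd a+\int I\dd u_j\Bigr)\\
    &\le\gamma\bigl((1+\kappa)\,k_j(0)-1\bigr)\,x_j+CX\;\le\; CX .
  \end{align*}
  Choose $j$ and $t_i\to\infty$ with $x_j(t_i)\to X$. For large $i$ we
  get $x_j\ge X/2$ on $[t_i-2\tau_o,t_i]$, with $\tau_o>0$ independent
  of $\gamma$. We may assume that $\tau_o$ is less than a quarter of the
  length of the interval in~\ref{c1}. If $b$ lies in the third quarter
  of that interval and $\tau\le\tau_o$, then
  $S(t_i-\tau,b)\le e^{-cX}$. These pairs $(b,\tau)$ carry at least a
  fixed part of the integral $F_{jj}(0)=1$. Letting $i\to\infty$
  in~\eqref{eq:x}, we find
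  \[
    X\le(1+\kappa)\bigl(1-c\,(1-e^{-cX})+C\kappa\sigma\bigr)X .
  \]
  Hence $X\le C\kappa$, which is the claim.

  Moreover, $y$ does not tend to $0$ along an endemic solution.
  Otherwise $(1+\kappa)S>1$ for large $t$, and~\eqref{eq:x} would give
  $x_0(t)>\min_{[t-A,t]}x_0$ for large $t$. The positive function $x_0$
  would then be bounded away from $0$, a contradiction.

  \paragraph{\ref{re2} holds.}
  Define
  \[
    Z_{jl}(t,b)=\frac1\kappa\,c_l(b)\,y_l(t)
    \bigl((1+\kappa)\,S(t,b)-\delta_{jl}\bigr),\qquad
    W_{jl}(t,a)=\int_0^a e^{-\gamma\tau}Z_{jl}(t-\tau,a-\tau)\dd\tau ,
  \]
  with $S$ as in~\eqref{eq:char} and $\delta_{jl}$ the Kronecker symbol.
  Then~\eqref{eq:x} is~\eqref{eq:RE} with
  $N_j(y_t)=\gamma\sum_l\int_0^A u_j\,W_{jl}\dd a$. Since
  $(\partial_t+\partial_a+\gamma)W_{jl}=Z_{jl}$ and $W_{jl}(t,0)=0$, the
  identity in~\ref{re2} holds with
  \[
    \NN_j(y_t)=\sum_l\Bigl(\int_0^A u_j\,Z_{jl}(t,a)\dd a
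    +\int W_{jl}(t,a)\dd u_j(a)\Bigr).
  \]
  Now $\ln S$ is $\kappa$ times a linear functional of the history of
  $y$, of norm $O(1)$. Hence, on bounded sets of histories, $Z_{jj}$ and
  its first three derivatives are $O(1)$. For $l\ne j$ they are bounded
  by $C\,c_l(b)/\kappa$, and these terms contribute $O(\sigma)$ to
  $\NN_j$ and to its derivatives, by~\ref{c3}.

  To obtain global bounds, replace $y$ by $\chi(y)$ in $N$ and $\NN$.
  Here $\chi$ is a fixed smooth, compactly supported map with
  $\chi(y)=y$ for $|y|\le2R$. Then~\ref{re2} holds, with $L$ independent
  of $\gamma$, and the equation is unchanged while $|y|\le2R$.
  Theorem~\ref{thm:red} provides the field $V$.

  \paragraph{The form of $V$.}
  For a constant history $y$ with $|y|\le2R$ we have
  $S=e^{-\kappa y\cdot\Gamma}$, so
  \[
    \kappa\,N_j(y)=(1+\kappa)\sum_l F_{jl}(\kappa y)\,y_l-y_j .
  \]
  By~\ref{c2},
  $F_{jj}(\kappa y)=P(\kappa y)+\kappa\sigma\,(g_j(y)+O(\kappa))$ in
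  $C^1$. Together with~\ref{c3}, this gives $N=\rho\,y+\sigma G$, where
  \[
    \rho(y)=\frac{(1+\kappa)\,P(\kappa y)-1}{\kappa}
    =1-\Sigma y+O(\kappa),\qquad G=G^o+O(\eps),\qquad G(0)=0 .
  \]
  By~\ref{v2}, $V$ has the form~\eqref{eq:V}, and
  Proposition~\ref{prop:slow} provides $Y$ and $\tilde f$. For large
  $\gamma$, the field $\tilde f$ is $\delta$-close to $f$ in $C^1(B)$.
  It also satisfies~\eqref{eq:in} on a neighborhood of $\Delta$, and
  hence~\ref{h:f}.

  \paragraph{(i) holds.}
  Let $T=1/(\eps\sigma)$. For $\xi\in B$, let $\Phi(\xi)$ be the pair
  $(S,I)$ that~\eqref{eq:char} associates with the history
  $s\mapsto\varphi_s(Y(\xi))$, $s\in[-A,0]$. This history is
  $O(\eps)$-close to $\xi$, so it is positive and lies where $\chi$ is
  the identity. By~\ref{v1}, $t\mapsto\Phi(\xi(t/T))$ is an endemic
  solution. The map $\Phi$ is $C^1$. It is an embedding because
  $Y(\xi)$ is the image of $\Phi(\xi)$ under a bounded linear map.

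  \paragraph{(ii) holds.}
  By the ultimate bound, the function $y$ of an endemic solution
  eventually solves the truncated equation. By~\ref{v3}, it converges
  exponentially to an orbit of $V$. That orbit approaches
  $\{y\ge0:|y|\le R\}$ and does not tend to $0$. By
  Proposition~\ref{prop:slow}, it converges exponentially to
  $Y(\xi(t/T))$ for some orbit $\xi$ of $\tilde f$. Since $\xi$
  approaches $\Delta$, inequality~\eqref{eq:in} shows that it enters $B$
  and stays there. Finally, \eqref{eq:char} turns the convergence of $y$
  into that of $(S,I)$.

  \paragraph{(iii) holds.}
  Let the initial datum be close to $\Phi(\xi_o)$. By continuous
  dependence, the solution is close to $\Phi(\xi(t/T))$ on $[0,3A]$,
  where $\xi(0)=\xi_o$. In particular, $y$ is close to
  $\varphi_t(Y(\xi_o))$. As~\eqref{eq:res} vanishes for $t\ge A$, the
  derivatives are close as well on $[A,2A]$. So $y'-V(y)$ is small on
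  that interval.

  Continue $y$ beyond $t=2A$ by the truncated equation. This is
  possible because, by~\eqref{eq:res}, it amounts to a delay equation
  with a globally Lipschitz right hand side. By~\ref{v3} and
  Proposition~\ref{prop:slow}, the continuation stays close to an orbit
  on $Y(B)$ that starts near $Y(\xi_o)$, and converges to it. It thus
  remains where $\chi$ is the identity, and so it coincides with the
  true solution. We conclude again by~\eqref{eq:char}.
\end{proofof}

\begin{proofof}{Corollary~\ref{cor:main}}
  For (a), take $n=1$ and a field $f$ as in~\ref{h:f} with exactly
  $2k-1$ zeros, all simple. Then $k$ of them are sinks, and the same is
  true of $\tilde f$ if $\delta$ is small. By (ii) of
  Theorem~\ref{thm:main}, every endemic equilibrium is the image of a
  zero of $\tilde f$, and every endemic solution converges to one of
  these images. Stability follows from (iii).

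  For (b), take $n=2$ and a field with $k$ hyperbolic attracting cycles.

  For (c), suspend a diffeomorphism that maps a disk into its interior
  and has the Plykin attractor~\cite{Plykin}. This gives a flow entering
  a solid torus in $\R^3$, which we extend to a field $f$ as
  in~\ref{h:f}. Hyperbolic attractors persist, up to orbit equivalence,
  under $C^1$ small perturbations~\cite[Chapter~18]{KH}.
\end{proofof}

\begin{proofof}{Theorem~\ref{thm:long}}
  Suppose that each cohort of age $a'$ has met a force of infection
  $\ell(a',b)$ at the ages $b\le a'$. The force of infection they
  produce is
  \[
    \Psi[\ell](a)=\int_0^A\beta(a,a')\,\pi(a')\,
    \II[\ell(a',\cdot)]\dd a' .
  \]
  Equilibria correspond to the fixed points of $\Psi$ among functions of
  $b$ alone. For $t\ge A$, a solution satisfies
  $\lambda(t,\cdot)=\Psi[\ell]$ with $\ell(a',b)=\lambda(t-a'+b,b)$. We
  use Thompson's distance~\cite{Thompson},
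  $d(\ell_0,\ell_1)=\|\ln(\ell_1/\ell_0)\|_{L^\infty}$.

  \paragraph{$\Psi$ contracts bounded sets.}
  Let $\ell_0$ and $\ell_1$ take values in $[1/M,M]$, and set
  $\ell_s=\ell_0^{1-s}\ell_1^s$. For the cohort of age $a'$ we have
  $\II\le1$ and $\Lambda(a')\ge a'/M$. By Lemma~\ref{lem:coh}
  and~\ref{h:beta},
  \[
    |\partial_s\Psi[\ell_s]|\le(1-c_M)\,d(\ell_0,\ell_1)\,\Psi[\ell_s],
    \qquad
    c_M=\frac{c_o\,\beta_-\int_0^A\pi(a')
      \bigl(1-(1+a'/M)\,e^{-a'/M}\bigr)\dd a'}{\beta_+\int_0^A\pi}>0 .
  \]
  Integrating in $s$, we obtain
  \begin{equation}
    \label{eq:contr}
    d(\Psi[\ell_0],\Psi[\ell_1])\le(1-c_M)\,d(\ell_0,\ell_1).
  \end{equation}
  In particular, there is at most one endemic equilibrium.

  \paragraph{Existence.}
  The operator $\mathcal{K}$ is positive and compact on $L^2$. By the
  Krein--Rutman Theorem, $\mathcal{K}v=\mathcal{R}_0\,v$ for some
  $v\ge0$, $v\ne0$. By~\ref{h:beta}, $v$ lies between two positive
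  constants. Let $\lambda_0=v$, $\lambda_{i+1}=\Psi[\lambda_i]$, and let
  $m_i$ be the essential infimum of $\lambda_i/v$. Again
  by~\ref{h:beta}, there is a $C_1$ such that
  $\|\lambda_i\|_{L^\infty}\le C_1\min\{1,m_i\}$ for all $i$. Since
  $\Psi[\lambda]\ge e^{-A\|\lambda\|_{L^\infty}}\mathcal{K}\lambda$,
  \[
    m_{i+1}\ge\mathcal{R}_0\,e^{-AC_1\min\{1,m_i\}}\,m_i .
  \]
  As $\mathcal{R}_0>1$, the $m_i$ are bounded away from $0$.
  By~\eqref{eq:contr}, the $\lambda_i$ converge to a positive fixed
  point $\lambda_*$.

  \paragraph{Stability and convergence.}
  Along an endemic solution, the function
  $d(t)=d(\lambda(t,\cdot),\lambda_*)$ is finite and continuous.
  By~\eqref{eq:contr}, $d(t)\le(1-c_M)\max_{[t-A,t]}d$ for $t\ge A$,
  where $M$ depends only on $\lambda_*$ and on an upper bound for that
  maximum. Hence $d$ never exceeds $\max_{[0,A]}d$. We can therefore use
  a single $M$ for all $t$, and $d$ decays exponentially. By continuous
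  dependence, $\max_{[0,A]}d$ is small when the initial datum is close
  to the equilibrium. The formulas~\eqref{eq:char} transfer both
  conclusions to $(S,I)$.
\end{proofof}

\end{document}
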